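\documentclass[twoside]{amsart}

\usepackage[colorlinks=true, citecolor=blue]{hyperref}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Rigidity of Interpolation and the Bieberbach Problem]{Rigidity of Interpolation and the Bieberbach Problem for Divided Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F(z)=z^n+a_1z^{n+1}+a_2z^{n+2}+\cdots$ be holomorphic in the unit disk, and suppose that no polynomial of degree less than $n$ interpolates $F$ at more than $n$ points. For $n=1$ this means that $F$ is univalent. We prove the sharp inequality $|a_k|\leq 1+2k/(n+1)$ for all odd $n$ and, for each $k$, for all sufficiently large even $n$. We also find the optimal rate in the theorem of Raghupathi and Yattselev that characterizes rational functions by rigidity of interpolation.
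\end{abstract}

\maketitle

\section{Main Results}

Let $\D$ be the unit disk and $\Po_n$ the space of polynomials of degree at most $n$. A function $g$ holomorphic in $\D$ is said to belong to $\I_{n,m}$ if, for every $p\in\Po_n$, the function $g+p$ has at most $n+m$ zeros in $\D$, counting multiplicities.

Globevnik \cite{Glob08} asked whether meromorphic extendibility from the unit circle can be detected by the winding numbers of holomorphic perturbations. Raghupathi and Yattselev answered this for H\"older functions of exponent greater than $1/2$, by reducing the question to the following result.

\begin{theorem}[Raghupathi and Yattselev \cite{RY11}]
\label{thm:RY}
If $z^ng\in\I_{n,m}$ for every $n\geq0$, then $g$ is a rational function of type $(m,m)$.
\end{theorem}

The case $m=1$ is due to Ruscheweyh and to Kirjackis; see the references in \cite{RY11}. Theorem~\ref{thm:RY} describes the intersection of a decreasing sequence of classes. The subject of this paper is how much rigidity is imposed by a single value of $n$.

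For $m=1$ this question contains the Bieberbach conjecture. Denote by $\K_n$, $n\geq1$, the set of functions
\[
F(z)=z^n+a_1z^{n+1}+a_2z^{n+2}+\cdots
\]
in $\I_{n-1,1}$. Equivalently, the divided difference $[z_0,\ldots,z_n]F$ never vanishes for nodes in $\D$, that is, $1,z,\ldots,z^{n-1},F$ is a Chebyshev system in $\D$. These classes were introduced by Kirjackis (Kir'yatskii); see \cite{Kir63}. The class $\K_1$ consists of the normalized univalent functions, and the role of the Koebe function is played in $\K_n$ by
\[
F_n(z):=\frac{z^n}{(1-z)^2}\left(1-\frac{n-1}{n+1}z\right)=\sum_{k\geq0}\left(1+\frac{2k}{n+1}\right)z^{n+k}.
\]
The Bieberbach problem for $\K_n$, which originates in the work of Kirjackis, is to show that
\begin{equation}
\label{eq:conj}
|a_k|\leq1+\frac{2k}{n+1},\qquad F\in\K_n,\quad k\geq1.
\end{equation}

For $n=1$ this is the theorem of de Branges \cite{dB85}. For functions with \emph{real} coefficients, Kirjackis \cite{Kir10} showed that a sharp bound $A$ for $|a_k|$ in $\K_n$ yields the bound $((k+1)A-1)/(A+k-1)$ in $\K_{n+2}$. This gives \eqref{eq:conj} for real coefficients and odd $n$.\footnote{Our $a_k$ is his $a_{k+1,n}$, so that \eqref{eq:conj} reads $|a_{k,n}|\leq(n+2k-1)/(n+1)$. The abstract of \cite{Kir10} prints $k$ in place of $2k$; the recursion gives the value stated here.} Further coefficient estimates appear in \cite{Kir07,Kir12,KK13}. We know these four papers only from their summaries, which announce no sharp bound for complex coefficients and none for even $n$. Our main result is the following.

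\begin{theorem}
\label{thm:main}
For each $k\geq1$ there is a number $n_0(k)$ such that \eqref{eq:conj} holds whenever $n$ is odd or $n\geq n_0(k)$. For these $n$, equality is attained only by the rotations $\xi^{-n}F_n(\xi z)$, $|\xi|=1$.
\end{theorem}

Thus, for every coefficient, the problem is solved for all but finitely many $n$. We do not settle the even $n<n_0(k)$, and the proof gives no value for $n_0(k)$. In the remaining cases $|a_k|\leq1+2k/n$, because $F/z\in\K_{n-1}$ by \eqref{eq:dd} below.

The case $k=1$ yields the analogs of the Koebe distortion theorem and of Hayman's asymptotic form of the Bieberbach conjecture.

\begin{corollary}
\label{cor:dist}
Let $n$ be odd or $n\geq n_0(1)$, and let $F\in\K_n$. Then
\[
\frac{1-|z|}{(1+|z|)^{n+2}}\leq\frac{|F^{(n)}(z)|}{n!}\leq\frac{1+|z|}{(1-|z|)^{n+2}},\qquad z\in\D,
\]
and both bounds are attained by $F_n$. Moreover, $F$ satisfies \eqref{eq:conj} for all but finitely many $k$.
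\end{corollary}

We work with linear functionals, as in the duality method for convolutions \cite{Rusch82}. Let $\Ha$ be the algebra of functions of $t$ holomorphic in a neighborhood of $\overline\D$. By a \emph{functional} we mean a map $L(\sum\phi_jt^j)=\sum a_j\phi_j$ on $\Ha$, where $\sum a_jz^j$ converges in $\D$. The numbers $a_j=L(t^j)$ are its \emph{moments}. For $\psi\in\Ha$, the functional $\phi\mapsto L(\psi\phi)$ is denoted by $\psi L$. Call a polynomial \emph{admissible} if it has no zeros in $\overline\D$, and put
\[
\La_N:=\left\{L:~L(1/P)\neq0\ \text{for every admissible}\ P\in\Po_N\right\}.
\]
The divided difference of $z^{N-1+j}$ at $z_1,\ldots,z_N$ is the complete symmetric polynomial of degree $j$ in the nodes. Hence,
\begin{equation}
\label{eq:dd}
[z_1,\ldots,z_N]\Big(z^{N-1}\sum_{j\geq0}a_jz^j\Big)=L\Big(\prod_{i=1}^N\frac1{1-z_it}\Big).
\end{equation}
So $\K_n$ corresponds to the functionals in $\La_{n+1}$ with $L(1)=1$, and $F_n$ corresponds to
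\[
L^0_N(\phi):=\phi(1)+\frac2N\phi'(1),\qquad N=n+1.
\]

For odd $n$ we prove more than \eqref{eq:conj}.

\begin{proposition}
\label{prop:even}
Let $N$ be even, $L\in\La_N$, $L(1)=1$, and $k\geq1$. Then
\[
|L(\phi)|\leq\left(1+\frac{2k}N\right)\max_{\overline\D}|\phi|,\qquad\phi\in\Po_k.
\]
For $\phi=t^k$, equality holds only if $a_j=\xi^j(1+2j/N)$ for all $j$, where $|\xi|=1$.
\end{proposition}

For $N=2$ this is Sheil-Small's form \cite{SS73} of the Bieberbach conjecture. The induction on $N$ is short and reproduces the recursion of \cite{Kir10}, so Proposition~\ref{prop:even} should be viewed as the complex counterpart of that paper. The induction proceeds in steps of two and never reaches even $n$. The main part of our work is the next proposition, a stability estimate strong enough to change the parity.

\begin{proposition}
\label{prop:key}
Fix $k\geq1$. The following holds for all sufficiently large even $N$. If $L\in\La_N$, $L(1)=1$, $a_1\geq0$, and $\delta:=1+2/N-a_1$, then
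\begin{equation}
\label{eq:key}
\frac{|a_k+a_{k+1}|}{1+a_1}\leq1+\frac{2k}{N+1}-\frac\delta2.
\end{equation}
\end{proposition}

For general $m$, the sharp coefficient problem is already for $n=0$ Goodman's problem on multivalent functions, which we do not address. We can, however, determine the rate in Theorem~\ref{thm:RY}.

\begin{theorem}
\label{thm:rate}
Let $g(z)=g(0)+\sum_{j\geq0}a_jz^{j+1}$, and suppose that $z^ng\in\I_{n,m}$ for one $n\geq1$. Let $H$ be the minor of the Hankel matrix $(a_{i+l})_{i,l\geq0}$ formed by the rows $0,\ldots,m-1,k$ and the columns $l_0<\cdots<l_m$. Then
\[
|H|\leq\frac Cn\max_{0\leq j<m}|a_j|^{m+1},\qquad C=C(m,k,l_m).
\]
For every $m$ the order $1/n$ is optimal, already for the minor $\det(a_{i+l})_{i,l=0}^m$.
\end{theorem}

Letting $n\to\infty$, we see that the first $m+1$ rows of the Hankel matrix are linearly dependent. This is the conclusion of Theorem~\ref{thm:RY}, so we obtain a new proof of that theorem as well.

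\section{Proofs}

We use the theorem of de Branges \cite{dB85,FP85} in the following form. Let $f(z)=z\sum b_jz^j\in\K_1$, and write $\sqrt{f(z)/z}=\sum c_jz^j$. Then Robertson's inequality $\sum_{j=0}^k|c_j|^2\leq k+1$ holds. Moreover, $|b_k|=k+1$ for some $k\geq1$ only if $f$ is a rotation of $F_1$.

We also need to know when the functional $\phi\mapsto\phi(\xi)+b\,\xi\phi'(\xi)$, $|\xi|=1$, belongs to $\La_N$. Its value on the product in \eqref{eq:dd} is a nonzero multiple of $1+b\sum\xi z_i/(1-\xi z_i)$, and the sum ranges over the half-plane $\{\re w>-N/2\}$. So the condition is
\begin{equation}
\label{eq:disk}
|b-1/N|\leq1/N.
\end{equation}
In particular, $L_N^0\in\La_N$ and $F_n\in\K_n$.

\begin{lemma}
\label{lem:transfer}
Let $\chi,\phi\in\Ha$ and $A>0$. Suppose that $L(\chi)\neq0$ and $|L(\chi\phi)|\leq A|L(\chi)|$ for all $L\in\La_M$. Then $(A-\phi)\chi L\in\La_N\cup\{0\}$ for every $L\in\La_{M+N}$.
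\end{lemma}
\begin{proof}
If $P=\prod_{i=1}^N(1-z_it)$ with $z_i\in\D$, then $P^{-1}L\in\La_M$. Hence $L((a-\phi)\chi/P)\neq0$ for $a>A$. By Hurwitz's theorem, $L((A-\phi)\chi/P)$ is either zero-free or identically zero as a function on $\D^N$. In the second case, setting $z_2=\cdots=z_N=0$ shows that all moments of $(A-\phi)\chi L$ vanish.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:even}]
Assume that $\max_{\overline\D}|\phi|=1$. For $N=2$, apply Robertson's inequality to $z\sum a_jz^j\in\K_1$ and put $h(z)=\sum_{j\leq k}c_jz^j$. Then
\[
|L(\phi)|=\left|\frac1{2\pi}\int_0^{2\pi}\phi(e^{-i\theta})h^2(e^{i\theta})d\theta\right|\leq\sum_{j=0}^k|c_j|^2\leq k+1.
\]

Suppose that the inequality holds for $N$, and let $L\in\La_{N+2}$, $L(1)=1$. Put $A:=1+2k/N$. After multiplying $\phi$ by a unimodular constant, we have $0\leq L(\phi)\leq A$. Since $A-\phi$ is invertible in $\Ha$, the functional $L_1:=(A-\phi)L$ is not zero. By Lemma~\ref{lem:transfer}, $L_1\in\La_2$. Expand $1/(A-\phi)$ in a geometric series, which converges uniformly near $\overline\D$, and apply the case $N=2$ to $\phi^l\in\Po_{kl}$. This gives
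\begin{equation}
\label{eq:res}
1=\sum_{l\geq0}\frac{L_1(\phi^l)}{A^{l+1}}\leq\big(A-L(\phi)\big)\sum_{l\geq0}\frac{kl+1}{A^{l+1}}=\big(A-L(\phi)\big)\frac{A-1+k}{(A-1)^2}.
\end{equation}
Therefore
\[
L(\phi)\leq A-\frac{4k}{N(N+2)}=1+\frac{2k}{N+2}.
\]

Suppose that equality holds for a unimodular multiple $\phi$ of $t^k$. Then it holds in the term $l=1$ of \eqref{eq:res}. Hence, $L_1$ is a multiple of $\psi\mapsto\psi(\xi)+\xi\psi'(\xi)$ for some $|\xi|=1$. It follows that $L(\psi)=L_1(\psi/(A-\phi))=\psi(\xi)+b\,\xi\psi'(\xi)$ for some $b$. Now $|1+kb|=1+2k/(N+2)$, and \eqref{eq:disk} with $N+2$ in place of $N$ forces $b=2/(N+2)$.
\end{proof}

Next we move the base point. Write $x:=1-t$. For $\re\zeta>-1/2$, set
\begin{equation}
\label{eq:defs}
y:=1+2\re\zeta,\qquad\chi:=(1+\zeta x)^{-M},\qquad\beta:=1-\frac{yx}{1+\zeta x},\qquad\psi:=1+\frac2M-\beta.
\end{equation}
With $z=\zeta/(1+\zeta)\in\D$, we have
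\[
1+\zeta x=\frac{1-zt}{1-z},\qquad\beta=\frac{1-z}{1-\bar z}\cdot\frac{t-\bar z}{1-zt},
\]
so $\beta$ is an automorphism of $\D$. If $P\in\Po_M$ is admissible, then $(1+\zeta x)^MP(\beta)$ is an admissible element of $\Po_M$. Consequently,
\begin{equation}
\label{eq:mob}
L\in\La_M\quad\Longrightarrow\quad\big(\phi\mapsto L(\chi\cdot\phi\circ\beta)\big)\in\La_M.
\end{equation}

The following inequalities are sharp for $L^0_N$, and they depend on a free \emph{complex} parameter. This is what will allow us to use Liouville's theorem.

\begin{lemma}
\label{lem:two}
Let $N=M_1+M_2$ with $M_1,M_2\geq2$ even. Let $y_i,\chi_i,\psi_i$ be given by \eqref{eq:defs} for $(M,\zeta)=(M_i,\zeta_i)$. Put $\Theta:=\chi_1\chi_2\psi_2$ and $\Psi:=\psi_1\Theta$. Then
\[
\re\left(L(\Psi)\overline{L(\Theta)}\right)\geq0,\qquad L\in\La_N.
\]
If $M_1\zeta_1+M_2\zeta_2$ is real, then $L_N^0(\Psi)=0$ and $L_N^0(\Theta)=2M_1y_1/(M_2N)$.
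\end{lemma}
\begin{proof}
By \eqref{eq:mob} and Proposition~\ref{prop:even}, every $L'\in\La_{M_i}$ satisfies $L'(\chi_i)\neq0$ and $|L'(\chi_i\beta_i)|\leq(1+2/M_i)|L'(\chi_i)|$. For $i=2$, Lemma~\ref{lem:transfer} then gives $L':=\chi_2\psi_2L\in\La_{M_1}\cup\{0\}$. For $i=1$, the same inequality gives $\re(L'(\chi_1\psi_1)\overline{L'(\chi_1)})\geq0$, which is the first claim.

At $t=1$, the logarithmic derivatives of $\chi_i$ and $\psi_i$ with respect to $t$ are $M_i\zeta_i$ and $-M_iy_i/2$. If $M_1\zeta_1+M_2\zeta_2$ is real, then those of $\Psi$ and $\Theta$ are $-N/2$ and $(M_1y_1-N)/2$. Since $\Theta(1)=2/M_2$, the second claim follows.
\end{proof}

We also need to know that near the Koebe function the real parts of the coefficients vary only to second order. This is familiar from the local theory of the Bieberbach conjecture \cite{Bom67}. We prove the version that we use.

\begin{lemma}
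\label{lem:loewner}
There is an absolute constant $C$ with the following property. If $f(z)=z\sum b_jz^j\in\K_1$, $1/2\leq r<1$, and $D:=1-|f(r)|/F_1(r)$, then
\[
|b_j-j-1|\leq C4^j\sqrt D,\qquad|\re b_j-j-1|\leq C4^jD,\qquad j\geq0.
\]
\end{lemma}
\begin{proof}
We first prove the estimates with $d:=2-\re b_1$ in place of $D$. By Loewner's theory \cite[Ch.~3]{Duren}, it is enough to consider $f(z)=\lim_{s\to\infty}W(z,s)$, where $W(\cdot,s)\in\K_1$, $W(z,0)=z$, and
\[
\partial_sW=e^{-s}X(W,\kappa(s),s),\qquad X(W,\kappa,s):=\frac{-2\kappa W^2}{1-\kappa e^{-s}W},
\]
with $\kappa(s)$ continuous and unimodular. Here $b_1=-2\int_0^\infty e^{-s}\kappa\,ds$. Since $\kappa+\bar\kappa+2=|1+\kappa|^2$, we have
\[
d=\int_0^\infty e^{-s}|1+\kappa|^2ds.
\]
The choice $\kappa\equiv-1$ gives a solution $W^0$ with limit $F_1$. The choice $\bar\kappa$ gives the solution $W^*(z,s)=\overline{W(\bar z,s)}$.

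Let $|z|\leq1/4$. By the growth theorem, all three solutions have modulus less than $1/2$. The first and second derivatives of $X$ in $(W,\kappa)$ are bounded for $|W|\leq1/2$ and $|\kappa|\leq1$, uniformly in $s$. Gronwall's inequality gives
\[
|W-W^0|+|W^*-W^0|\leq C\int_0^\infty e^{-s}|1+\kappa|ds\leq C\sqrt d.
\]
Put $U:=W+W^*-2W^0$. Taylor's formula for $X$ at $(W^0,-1)$ gives
\[
|\partial_sU|\leq Ce^{-s}\left(|U|+|1+\kappa|^2+d\right),
\]
and therefore $|U|\leq Cd$. Cauchy's estimates now yield the two inequalities with $d$.

It remains to show that $d\leq CD$. By what we have proved, as $\rho\to0^+$,
\[
\re f(\rho)-F_1(\rho)=-d\rho^2+O(d\rho^3),\qquad|f(\rho)-F_1(\rho)|^2=O(d\rho^4),
\]
with absolute constants. So $|f(\rho)|^2/F_1(\rho)^2\leq1-d\rho$ for some absolute $\rho\in(0,1/2)$. The ratio $|f(\rho)|/F_1(\rho)$ is non-increasing in $\rho$, because $|zf'(z)/f(z)|\leq(1+|z|)/(1-|z|)$. Thus $(1-D)^2\leq1-d\rho$, and $d\leq2D/\rho$.
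\end{proof}

\begin{lemma}
\label{lem:apriori}
Let $N\geq4$ be even, and let $L$ and $\delta$ be as in Proposition~\ref{prop:key}. Put $\Delta_j:=a_j-1-2j/N$. Then, with an absolute constant $C$,
\[
|\re\Delta_j|\leq C^j\delta,\qquad|\Delta_j|\leq C^j\sqrt{\delta(\delta+N^{-2})},\qquad j\geq0.
\]
\end{lemma}
\begin{proof}
Note that $\delta\geq0$ by Proposition~\ref{prop:even}. Put $A:=1+2/(N-2)$ and $\eta:=4/(N(N-2))$. As in the proof of that proposition, $L_1:=(A-t)L\in\La_2$, and $L_1(1)=A-a_1=\eta+\delta$. Hence, the numbers
\[
b_j:=\frac{L_1(t^j)}{\eta+\delta}=\frac{Aa_j-a_{j+1}}{\eta+\delta}
\]
define a function $f(z)=z\sum b_jz^j\in\K_1$. We have $1=L_1(1/(A-t))=(\eta+\delta)f(1/A)$, while $F_1(1/A)=1/\eta$. So Lemma~\ref{lem:loewner} applies with $r=1/A$ and $D=\delta/(\eta+\delta)$. Since $A(1+2j/N)-(1+2(j+1)/N)=\eta(j+1)$, we get
\[
\Delta_0=0,\qquad\Delta_{j+1}=A\Delta_j-\delta(j+1)-(\eta+\delta)(b_j-j-1).
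\]
Both estimates follow by induction, as $A\leq2$ and $\eta\leq8/N^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Write $N=M_1+M_2$, where $M_1$ and $M_2$ are even and $|M_1-M_2|\leq2$. Put $\gamma:=1+2k/(N+1)$. Constants below do not depend on $N$ or $L$.

Suppose first that $\delta\geq N^{-3/2}$. For $z\in\D$, the functional $(1-zt)^{-M_2}L$ belongs to $\La_{M_1}$. By Proposition~\ref{prop:even}, the holomorphic function
\[
h(z):=\frac{L\left(t^j(1-zt)^{-M_2}\right)}{L\left((1-zt)^{-M_2}\right)}
\]
is bounded in $\D$ by $R_j:=1+2j/M_1$. As $h(0)=a_j$ and $h'(0)=M_2(a_{j+1}-a_1a_j)$, the Schwarz--Pick lemma gives
\[
|a_{j+1}-a_1a_j|\leq\frac2{M_2}\left(R_j-|a_j|\right)\leq\frac2{M_2}\left(\frac{2j}{M_1}+j\delta+|a_j-a_1^j|\right),
\]
where we used $a_1^j\geq1-j\delta$. By induction on $j$, $|a_j-a_1^j|\leq C_j(\delta/N+N^{-2})$. Furthermore,
\[
a_1^k\leq(1+2/N)^{k-1}a_1\leq(1+2/N)^k-\delta=\gamma-\delta+O(N^{-2}).
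\]
So the left-hand side of \eqref{eq:key} is at most $\gamma-\delta+O(\delta/N+N^{-2})$. This is less than $\gamma-\delta/2$ for large $N$.

If $\delta=0$, then $L=L_N^0$ by Lemma~\ref{lem:apriori}, and \eqref{eq:key} is an equality. Hence, if the proposition were false, \eqref{eq:key} would fail for a sequence of functionals $L\in\La_N$ with $N\to\infty$ and $0<\delta<N^{-3/2}$. Put $\Delta:=L-L_N^0$. By Lemma~\ref{lem:apriori}, its moments satisfy
\begin{equation}
\label{eq:bounds}
|\re\Delta_j|\leq C^j\delta,\qquad|\Delta_j|\leq2C^j\delta^{1/2}N^{-3/4}.
\end{equation}
Passing to a subsequence, we may assume that $\re\Delta_j/\delta\to\nu_j$ for every $j$. As $|\nu_j|\leq C^j$, the formula $\nu(\sum\phi_jt^j):=\sum\nu_j\phi_j$ defines a continuous linear form on the space of entire functions. We have $\nu(1)=0$ and $\nu(x)=1$. Moreover, $\nu_j\leq0$ for all $j$ by Proposition~\ref{prop:even}. We claim that $\nu_j=-j$.

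Fix $s\in\R$ and $\sigma\in\C$, and apply Lemma~\ref{lem:two} with
\[
\zeta_1=\frac sN+\frac{\sigma\sqrt N}{M_1},\qquad\zeta_2=\frac sN-\frac{\sigma\sqrt N}{M_2}.
\]
Then $M_1\zeta_1+M_2\zeta_2=s$, $M_1\zeta_1^2+M_2\zeta_2^2\to4\sigma^2$, and $\zeta_i=O(N^{-1/2})$. Therefore, with $\lambda:=2\sigma^2$,
\[
\Theta\to xe^{-sx+\lambda x^2},\qquad\Psi\to x^2e^{-sx+\lambda x^2}
\]
uniformly on compact subsets of $\C$. By \eqref{eq:bounds}, both $\Delta(\Psi)$ and $\Delta(\Theta)$ are $O(\delta^{1/2}N^{-3/4})$. Since $L_N^0(\Psi)=0$ and $NL_N^0(\Theta)\to2$, Lemma~\ref{lem:two} yields
\[
\re\Delta(\Psi)\geq-\frac{|\Delta(\Psi)||\Delta(\Theta)|}{L_N^0(\Theta)}\geq-C'\delta N^{-1/2}.
\]
Replacing $\sigma$ by $\bar\sigma$ conjugates the Taylor coefficients $\Psi_j$ of $\Psi$. Averaging the inequalities for $\sigma$ and $\bar\sigma$ eliminates $\im\Delta_j$ and gives
\[
\sum_{j\geq0}\re\Psi_j\,\re\Delta_j\geq-C'\delta N^{-1/2}.
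\]
Divide by $\delta$ and pass to the limit, using \eqref{eq:bounds}. We obtain
\begin{equation}
\label{eq:liou}
\re\nu\left(x^2e^{-sx+\lambda x^2}\right)\geq0,\qquad s\in\R,\quad\lambda\in\C.
\end{equation}

An entire function of $\lambda$ with non-negative real part is constant. Differentiating at $\lambda=0$, we get $\nu(x^4e^{-sx})=0$ for all real $s$. Thus $\nu(x^l)=0$ for $l\geq4$. Now \eqref{eq:liou} reads $\nu(x^2)-s\nu(x^3)\geq0$ for all real $s$. So $\nu(x^3)=0$ and $\nu(x^2)\geq0$. Hence,
\[
\nu_j=\nu\left((1-x)^j\right)=-j+\binom j2\nu(x^2).
\]
As $\nu_j\leq0$ for all $j$, we must have $\nu(x^2)=0$. This proves the claim.

Since $(\im a_j)^2=o(\delta)$ by \eqref{eq:bounds}, the claim gives
\[
|a_k+a_{k+1}|=2+\frac{2(2k+1)}N-(2k+1)\delta+o(\delta).
\]
On the other hand, $\gamma(1+a_1)=2+2(2k+1)/N-\gamma\delta$. As $\gamma\to1$ and $a_1\to1$, the left-hand side of \eqref{eq:key} equals $\gamma-(k+o(1))\delta$. So \eqref{eq:key} holds far enough along the sequence, which is a contradiction.
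\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For odd $n$, apply Proposition~\ref{prop:even} with $N=n+1$ and $\phi=t^k$.

Let $n=N$ be even and so large that Proposition~\ref{prop:key} applies. Let $L\in\La_{N+1}$ correspond to $F$. The function $u(z):=\sum a_jz^j=L(1/(1-zt))$ has no zeros in $\D$, and $1-1/u$ vanishes at the origin. By the argument principle, every circle $|w|=\rho<1$ contains a point $w$ at which $1-1/u(w)\in(-\infty,0]$. For such a point, define
\[
\widetilde L(\phi):=\frac1{u(w)}L\left(\frac{\phi(-wt)}{1-wt}\right).
\]
If $P\in\Po_N$ is admissible, then so is $(1-wt)P(-wt)\in\Po_{N+1}$. Hence $\widetilde L\in\La_N$. Its moments satisfy $\tilde a_0=1$ and $\tilde a_j+\tilde a_{j+1}=(-w)^ja_j/u(w)$. In particular, $\tilde a_1=1/u(w)-1\geq0$, and
\begin{equation}
\label{eq:odd}
(-w)^ja_j=\frac{\tilde a_j+\tilde a_{j+1}}{1+\tilde a_1},\qquad j\geq0.
\end{equation}
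Proposition~\ref{prop:key} gives $\rho^k|a_k|\leq1+2k/(N+1)-\delta/2$, where $\delta=1+2/N-\tilde a_1\geq0$. Letting $\rho\to1$, we obtain \eqref{eq:conj}.

If equality holds, then $\delta\to0$ as $\rho\to1$. By Lemma~\ref{lem:apriori}, $\tilde a_j\to1+2j/N$ for every $j$. Choose a sequence of radii along which $-w$ tends to a point $\bar\xi$ of the unit circle. Then \eqref{eq:odd} gives $a_j=\xi^j(1+2j/(N+1))$ for all $j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dist}]
Put $N=n+1$ and $G(z):=F^{(n)}(z)/n!=L((1-zt)^{-N})$. For $F=F_n$ this function is $G_0(z)=(1+z)/(1-z)^{N+1}$. We have
\[
\frac{(1-|z|^2)t}{1-zt}=\bar z+\frac{t-\bar z}{1-zt}.
\]
Hence, \eqref{eq:mob} and Theorem~\ref{thm:main} with $k=1$ give
\[
\left|(1-|z|^2)\frac{G'(z)}{G(z)}-N\bar z\right|\leq N+2.
\]
Integration along radii proves both bounds. It also shows that $|G(re^{i\theta})|/G_0(r)$ is non-increasing in $r$.

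Suppose that $F$ is not a rotation of $F_n$. Then $|a_1|<1+2/N$. So $|G(z)|\leq qG_0(|z|)$ with some $q<1$ on a small circle about the origin, and hence everywhere outside it. Integrating $n$ times, we get
\[
\limsup_{r\to1}(1-r)^2\max_{|z|=r}|F(z)|\leq\frac{2q}N.
\]
The function $z^{1-n}F$ is univalent, since $\La_N\subset\La_2$. By Hayman's regularity theorem \cite[Ch.~5]{Duren}, $|a_k|/k$ converges to the left-hand side of the last inequality. Thus \eqref{eq:conj} holds for all large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $L$ have the moments $a_j$, and put $N:=n+m+1$. The Hermite interpolant of $z^ng$ at $z_1,\ldots,z_N$ has degree at most $n$ if and only if $[z_1,\ldots,z_N](z^{n+i}g)=0$ for $0\leq i<m$. As in \eqref{eq:dd}, these divided differences equal $L(t^{m-1-i}/P)$, where $P=\prod_l(1-z_lt)$. Hence, $z^ng\in\I_{n,m}$ if and only if
\begin{equation}
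\label{eq:m}
\|P^{-1}L\|\neq0\ \text{for all admissible}\ P\in\Po_{n+m+1},\qquad\|L\|:=\max_{0\leq i<m}|L(t^i)|.
\end{equation}
If a functional $L'$ satisfies \eqref{eq:m} with $n=0$, then $\sum L'(t^j)z^{j+1}$ is at most $m$-valent. The theorem of Cartwright and Biernacki \cite[Chs.~2 and 3]{Hayman} then gives
\begin{equation}
\label{eq:cart}
|L'(t^j)|\leq A_m(j+1)^{2m-1}\|L'\|,\qquad j\geq0.
\end{equation}

Normalize $\|L\|=1$, and put $K:=l_m$ and $J:=\lfloor n/K\rfloor$. By \eqref{eq:cart}, we may assume that $J\geq1$. Give $\Po_K$ the norm $\max_{|t|\leq2}|\cdot|$, and let $B$ be the open ball of radius $1/2$ about the constant $1$. For $p\in B$, the functional $L_p:=p^{-J}L$ satisfies \eqref{eq:m} with $n=0$, and hence \eqref{eq:cart}.

Let $q_p\in\Po_K$ be the determinant of order $m+1$ whose first $m$ rows are
\[
\left(L_p(t^{i+l_0}/p),\ldots,L_p(t^{i+l_m}/p)\right),\qquad0\leq i<m,
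\]
and whose last row is $(t^{l_0},\ldots,t^{l_m})$. It depends holomorphically on $p\in B$. Since $|1/p|\leq2$ for $|t|\leq2$, \eqref{eq:cart} shows that its norm is at most $C_1\|L_p\|^m$, where $C_1=C_1(m,K)$.

Solve $p'(s)=q_{p(s)}$, $p(0)=1$, in complex time $s$. Along the solution,
\[
\frac d{ds}L_p(t^i)=-JL_p(t^iq_p/p).
\]
For $i<m$ the right-hand side is a multiple of a determinant with two equal rows. Thus $\|L_{p(s)}\|=1$, and the speed of the solution is at most $C_1$. Therefore, the solution extends to the disk $|s|<1/(2C_1)$ and stays in $B$. By \eqref{eq:cart}, the function $L_{p(s)}(t^k)$ is bounded in this disk by $A_m(k+1)^{2m-1}$. Its derivative at $s=0$ is $-JH$. Cauchy's estimate gives $|H|\leq2C_1A_m(k+1)^{2m-1}/J$, which is the required bound.

To prove optimality, let $\Lambda$ be the probability measure on $[-c,c]$ with density proportional to $(c^2-t^2)^N$. We claim that, for a small absolute $c\in(0,1/4)$, $\int P^{-1}d\Lambda\neq0$ for all admissible $P\in\Po_N$. Normalize $P(0)=1$. The integral is a positive multiple of
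\[
\int_{-1}^1E(s)^Nds,\qquad E(s):=(1-s^2)P(cs)^{-1/N}.
\]
As $c\to0$, $E(s)\to1-s^2$ on $|s|\leq2$, uniformly in $N$ and $P$. So $E$ has a critical point $s_0$ near $0$, and $1-E/E(s_0)=v(s)^2$, where $v$ is holomorphic, uniformly close to $s$, and $v(\pm1)=\pm1$. Deforming the path to $v^{-1}([-1,1])$, we find that the last integral equals
\[
E(s_0)^N\int_{-1}^1(1-\tau^2)^N(v^{-1})'(\tau)d\tau.
\]
This is not zero, because $(v^{-1})'$ is close to $1$.

Now fix distinct points $x_1,\ldots,x_{m-1}\in(-1,-1/2)$, and put $q(t):=\prod(t-x_i)$ and
\[
L(\phi):=\int\frac\phi q\,d\Lambda+\sum_{i=1}^{m-1}\phi(x_i).
\]
Then $L(q/P)=\int P^{-1}d\Lambda\neq0$ and $q\in\Po_{m-1}$, so \eqref{eq:m} holds. Moreover, $L$ is given by a positive measure, and $\|L\|$ is bounded independently of $n$. By Heine's formula, $(m+1)!\det(a_{i+l})_{i,l=0}^m$ is the $(m+1)$-fold integral of the squared Vandermonde determinant with respect to this measure. Keeping only the part where $m-1$ of the variables equal $x_1,\ldots,x_{m-1}$, we get, with some $c_m>0$,
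\[
\det(a_{i+l})_{i,l=0}^m\geq c_m\iint(t-t')^2d\Lambda(t)d\Lambda(t')=\frac{2c_mc^2}{2N+3}.
\]
Thus the order $1/n$ cannot be improved.
\end{proof}

\end{document}
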